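# Symplectic classification of Hamiltonian Hopf bifurcations and semitoric families

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a family of semitoric systems, focus-focus points are created and destroyed by Hamiltonian Hopf bifurcations, and at these parameter values the classification of Pelayo & Vũ Ngọc does not apply. We prove an exact $C^\infty$ symplectic normal form for the Hamiltonian Hopf bifurcation with circle symmetry and determine its complete invariant, in both the supercritical and the subcritical case. We deduce that the Taylor series invariant diverges at a supercritical bifurcation according to a universal law, and that an explicit renormalisation of it stays smooth. Finally, we classify simple compact semitoric families with Hopf bifurcations, including their degenerate members.

## 1. Introduction

The symplectic theory of completely integrable systems is largely a theory of non-degenerate singularities. Their local structure is given by the normal forms of Eliasson [El] and Miranda & Zung [MZ]. The global classifications of toric systems by Delzant [De] and of semitoric systems by Pelayo & Vũ Ngọc [PV1, PV2] are built on these local models. Mechanical systems, however, depend on parameters, and a fixed point can only change its type by becoming degenerate. This paper extends both the local and the global theory across the most common such transition.

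### Semitoric families

A *semitoric system* is an integrable system $(L,H)$ on a connected symplectic 4-manifold such that $L$ is proper and generates an effective $\mathbb S^1$-action, and all singularities are non-degenerate without hyperbolic components. A *semitoric family*, as defined by Le Floch & Palmer [LFPa], is a smooth family $(L,H_t)$, $t\in[0,1]$, on a compact manifold that is semitoric for all but finitely many $t$.

The basic example is given by the coupled angular momenta, which have a focus-focus point for $t$ in an interval $]t^-,t^+[$. Following work of Le Floch & Pelayo [LFPe], their invariants were computed by Alonso & Dullin & Hohloch [ADH]. These authors found that the Taylor series invariant diverges as $t\to t^\pm$, and they expected this to be typical. They also asked how Palmer's metric [Pa] on the moduli space could be made compatible with the transition. The degenerate systems at $t^\pm$, and the family as a whole, lie outside the existing classification.

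### Hamiltonian Hopf bifurcations

Near a fixed point with weights $(1,-1)$ there are Darboux coordinates $(q,p)\in\mathbb R^2\times\mathbb R^2$ in which $L=q_1p_2-q_2p_1$, up to a constant. Put
$$K=\tfrac12|p|^2,\qquad Q=\tfrac12|q|^2,\qquad P=q\cdot p,\qquad\text{so that}\quad 4KQ=P^2+L^2 .$$
The standard model of the bifurcation is
$$G_\nu=K+\nu Q+\sigma Q^2,\qquad \sigma=\pm1 .$$
The origin is elliptic-elliptic for $\nu>0$ and focus-focus for $\nu<0$. The case $\sigma=+1$ is called *supercritical*. The *subcritical* case $\sigma=-1$ creates hyperbolic orbits, cf. Dullin & Pelayo [DP].

Van der Meer [vdM] reduced the integrable bifurcation to this model by transformations that are not symplectic. Dullin & Ivanov [DI] studied the actions of the truncated normal form. The closest symplectic results are those of Bolsinov & Guglielmi & Kudryavtseva [BGK] and Kudryavtseva & Martynchuk [KM]. They classify parabolic orbits and, in [KM], the flaps that exist after a subcritical bifurcation. To our knowledge, the bifurcation point itself has not been classified symplectically.

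### Main results

Precise definitions are given in §2.1. Our first result is an analogue of Eliasson's theorem.

**Theorem A.** *Let $(L,H_t)$ be a smooth family such that $H_0$ has a Hopf point. After replacing $H_t$ by $-H_t$ if necessary, the family is isomorphic near this point to $(L,H_\varphi)$. Here $\varphi(l,h,t)$ is smooth, $\varphi(0)=0$, and $H_\varphi$ is the solution $H$ of*
$$H=K+\varphi(L,H,t)\,Q+\sigma Q^2 .$$

Theorem A is the case $k=2$ of Theorem 3.1, which covers nilpotent degeneracies of every finite order. Letting the coefficients of a normal form depend on the energy is an idea from the versality theorems of Colin de Verdière [CdV] and Garay [Ga].

The second result says how much of $\varphi$ is an invariant. Let $Z_\sigma$ be the closure of the set of $(l,\eta,\nu)$ for which the reduced fibre $\{L=l,\,G_\nu=\eta\}/\mathbb S^1$ contains a homoclinic loop.

**Theorem B.** *Two Hopf points $H_\varphi$ and $H_{\varphi'}$ are isomorphic if and only if they have the same $\sigma$ and $\varphi,\varphi'$ have the same Taylor series in $\mathbb R[[l,h]]$. Two transversal one-parameter families are isomorphic if and only if they have the same $\sigma$ and $\varphi-\varphi'$ is flat along $\{(l,h,t):(l,h,\varphi(l,h,t))\in Z_\sigma\}$.*

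Theorem B is proven in §4. We call the Taylor series of $\varphi$ the *Hopf invariant*. The third result confirms the expectation of [ADH].

**Theorem C.** *Let a focus-focus point with Taylor series invariant $S_t$ and height $\mathfrak h(t)$ emerge from the lower boundary of the momentum image in a transversal supercritical Hopf bifurcation. Put $\rho=(3\pi\mathfrak h/2)^{1/3}$. Then $\rho^2$ is smooth in $t$ with a simple zero at the bifurcation, and all coefficients of*
$$\rho^{-3}S_t(\rho^3l,\rho^3j)-3j\ln\rho$$
*are smooth in $\rho$ up to $\rho=0$. At $\rho=0$ this series does not depend on the family. It is the invariant of the champagne bottle,*
$$-\tfrac\pi2\,l+j\ln16+\tfrac1{16}(3l^2+17j^2)+\mathcal O(3).$$

Theorem C is proven in §5. There we also construct an explicit bijection $\mathcal R$ of power series that removes the divergence. The last result is global.

**Theorem D.** *Simple semitoric families of Hopf type are classified, up to isomorphisms depending smoothly on $t$, by the semitoric invariants of their non-degenerate members. A list of invariants occurs if and only if it is admissible. The analytic part of this condition is that the series renormalised by $\mathcal R$ extend smoothly to the bifurcation times, with a simple zero of the constant term.*

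Theorem D is stated precisely and proven in Theorem 6.2.

### Structure of the paper

Section 2 fixes the setting and recalls the invariants we need. Section 3 is devoted to the normal form, Section 4 to the Hopf invariant and Section 5 to the Taylor series invariant. In Section 6 we classify semitoric families and return to the coupled angular momenta. Appendix A contains two division lemmas.

## 2. Hopf points and semitoric invariants

### 2.1. Setting

Two families, or germs of families, are *isomorphic* if there are symplectomorphisms $\psi_t$ and functions $f_t$, smooth in all variables including $t$, such that
$$\psi_t^*(L',H_t')=(L,f_t(L,H_t)),\qquad \partial_hf_t>0 .$$
A function is *flat* along a set if all its derivatives vanish there.

We write $\dot u=\{u,H\}$ for the evolution under $H$, so that $\{Q,K\}=P$, $\{P,K\}=2K$ and $\{Q,P\}=2Q$. By Schwarz's theorem [Sch], smooth invariant functions on $\mathbb R^4$ are smooth functions of $K,Q,P,L$, also in the presence of parameters.

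**Definition 2.1.** Give $K,Q,P$ the weights $2k,\,2,\,k+1$. A fixed point $m$ with isotropy weights $(1,-1)$ has *order $k\ge1$* if, in suitable coordinates as above and for some constant $c\neq0$,
$$c\,(H-H(m))=K+\sigma Q^k+R(K,Q,P,L),$$
where the Taylor series of $R(K,Q,P,0)$ only contains monomials of weight greater than $2k$. We put $\epsilon=\operatorname{sign}c$. A *Hopf point* is a point of order 2.

Order 1 means elliptic-elliptic or focus-focus. Order 2 is the classical non-degeneracy condition: the linearisation is not semisimple and the coefficient of $Q^2$ is not zero.

In a one-parameter family through a Hopf point the eigenvalues have the form $\pm i\omega(t)\pm\sqrt{-\nu(t)}$. The family is *transversal* if $\nu$ has a simple zero. For $H_\varphi$ this means $\partial_t\varphi(0)\ne0$.

### 2.2. Elliptic and focus-focus fibres

Near a compact fibre that is regular or of elliptic type, there are smooth actions generating a $\mathbb T^2$-action, and the system is isomorphic to the standard toric model [El, MZ]. This holds smoothly in a parameter $t$, as one sees by treating $t$ as an extra action on $M\times T^*\mathbb S^1$. We call such fibres *toric*.

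Near a focus-focus point there are coordinates in which $j=q\cdot p$ is a smooth function of $(L,H)$ with $\partial_hj>0$. They depend smoothly on parameters by the case $k=1$ of Theorem 3.1.

Suppose the fibre is a once-pinched torus over $l=0$, and put $w=l+ij$. Let $A$ be a second action with $\partial_hA>0$, continuous near $w=0$ and smooth off the half-line above it. Vũ Ngọc [Vu1] proved that
$$\Sigma(l,j)=2\pi A+\operatorname{Im}(w\ln w-w),\qquad -\tfrac{3\pi}2<\arg w<\tfrac\pi2, \tag{2.1}$$
is smooth, and that every smooth $\Sigma$ occurs. Both statements come from explicit formulas for the flows and hold smoothly in parameters.

The Taylor series of $S=\Sigma-\Sigma(0)$ is the *Taylor series invariant*. As in Palmer & Pelayo & Tang [PPT], we keep the constant term of $\Sigma$ and do not reduce the coefficient of $l$ modulo $2\pi$. Then $\Sigma$ also records the height and the twisting index.

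Let $2\pi I(l,h)$ be the reduced area of $\{L=l,\ H\le h\}$. In §5 we take $A=I$, so that $\Sigma(0)=2\pi\mathfrak h$.

## 3. The normal form of the Hamiltonian Hopf bifurcation

**Theorem 3.1.** *Let $H_t$, $t\in(\mathbb R^d,0)$, be a smooth family of invariant functions such that $H_0$ has a point of order $k$. Near this point, $(L,\epsilon H_t)$ is isomorphic to $(L,H_\varphi)$, where $H_\varphi$ solves*
$$H=K+\sum_{i=1}^{k-1}\varphi_i(L,H,t)\,Q^i+\sigma Q^k$$
*and the $\varphi_i$ are smooth with $\varphi_i(0)=0$. If $k=2$ and $H_0=H_\alpha$ is already in normal form, then one can choose $\varphi(l,h,0)=\alpha(l,h)$.*

We use Moser's path method. Let $R(K,Q,P,L,h,t)$ be smooth and zero at $K=Q=P=L=0$. Suppose that it has weight greater than $2k$ when $L=h=t=0$. For $s\in[0,1]$ put
$$G=K+\sum_{i=1}^{k-1}\nu_iQ^i+\sigma Q^k+sR,$$
and collect the parameters in $\lambda=(l,\eta,\nu,h,t)$.

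**Lemma 3.2.** *There are smooth functions $c_i(\lambda,s)$ and $u(Q,P,\lambda,s)$, defined for small $Q,P,\lambda$ and all $s\in[0,1]$, such that*
$$R=\sum_{i=0}^{k-1}c_iQ^i+\{u,G\}\qquad\text{on }\{L=l,\ G=\eta\}. \tag{3.1}$$
*All $c_i$ vanish at $\lambda=0$, and $c_0$ vanishes whenever $l=\eta=0$. If $R$ vanishes at $t=0$, the $c_i$ and $u$ can be chosen to do so as well.*

*Proof.* By a partition of unity we may work locally in $s$. Solve $G=\eta$ for $K=\kappa(Q,P,\lambda,s)$ and put
$$\Gamma=P^2+l^2-4Q\kappa .$$
The set $\{L=l,\ G=\eta\}$ projects into the plane curve $\Gamma=0$. The brackets of §2.1 give $\{u,G\}=Du$ there, where
$$D=\tfrac12G_K\,(\Gamma_P\,\partial_Q-\Gamma_Q\,\partial_P).$$

At $\lambda=0$ we have $\Gamma=P^2+4\sigma Q^{k+1}$ plus terms of weight greater than $2k+2$. Apply the Morse lemma with parameters in the variable $P$, and then the Malgrange preparation theorem in $Q$. This gives coordinates $(Q,y)$ in which
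$$\Gamma=e\cdot\bigl(y^2-W(Q,\lambda,s)\bigr),\qquad e>0 .$$
Here $-\sigma W$ is a monic polynomial of degree $k+1$ that equals $Q^{k+1}$ at $\lambda=0$. Modulo $\Gamma$, we have $D=E\,(y\,\partial_Q+\tfrac12W'\partial_y)$ with $E\neq0$.

Let $N(Q,y,\lambda,s)$ be any smooth function. Split $N/E$ into its even and odd parts in $y$ and replace $y^2$ by $W$. This gives $N/E\equiv f_0+yf_1$ modulo $\Gamma$, with $f_0,f_1$ independent of $y$. By Lemma A.1,
$$f_0=Wv'+\tfrac12W'v+\sum_{i<k}a_iQ^i .$$
With $u=\int f_1\,dQ+yv$ we obtain
$$N\equiv\sum_{i<k}a_i\,EQ^i+Du\pmod\Gamma .$$

At $\lambda=0$ the ideal $(y,Q^k)$ contains $\Gamma$ and the image of $D$. Both $(Q^i)_{i<k}$ and $(EQ^i)_{i<k}$ are bases of the quotient by this ideal. Hence the matrix of coefficients $a_i$ obtained for $N=1,Q,\dots,Q^{k-1}$ is invertible, and we may replace $EQ^i$ by $Q^i$ in the decomposition. Taking $N=R|_{K=\kappa}$ gives (3.1).

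At $\lambda=0$, the curve $y=0$ is the curve $\Gamma_P=0$. On it $P$ has weight greater than $k+1$ and $\kappa=\mathcal O(Q^k)$, so $R=\mathcal O(Q^{k+1})$. Thus $N\in(y,Q^k)$, and all $c_i$ vanish at $\lambda=0$. Evaluating (3.1) at the origin of $\mathbb R^4$ shows that $c_0=0$ when $l=\eta=0$. For the last claim, write $R=\sum t_aR_a$ and decompose each $R_a$. ∎

*Proof of Theorem 3.1.* We treat any $H$ that is defined by an equation
$$H=K+\sum_{i=1}^{k-1}\alpha_i(L,H,t)Q^i+\sigma Q^k+R(K,Q,P,L,H,t), \tag{3.2}$$
with $\alpha(0)=0$ and $R$ as above. The function $c\,(H_t-H_t(m))$ has this form with $\alpha=0$.

For small $(l,h,t)$, solve
$$\frac{d\eta}{ds}=c_0,\qquad\frac{d\nu_i}{ds}=-c_i,\qquad(\eta,\nu)|_{s=1}=(h,\alpha(l,h,t)).$$
For $(l,h,t)=0$ the solution is zero, so the solutions $\eta_s,\nu_s$ exist for all $s\in[0,1]$. Since $c_0$ vanishes on $l=\eta=0$, the number $\partial_h\eta_s(0)$ satisfies a scalar homogeneous linear equation in $s$. It is therefore positive.

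Put $\Phi_s=G-\eta_s$, evaluated at $l=L$ and $\nu=\nu_s(L,h,t)$. At the origin $\partial_h\Phi_s=-\partial_h\eta_s\ne0$. So the equation $\Phi_s=0$ defines a function $h=H^s$ on phase space, and $H^1=H$.

By (3.1), $\partial_s\Phi_s=\{u,G\}$ on $\Phi_s=0$. Let $U_s$ be obtained from $u$ by substituting $l=L$, $h=H^s$, $\eta=\eta_s$ and $\nu=\nu_s$. We have $dG\equiv-\partial_h\Phi_s\,dH^s$ modulo $dL$, and both $L$ and $H^s$ commute with $H^s$. Hence
$$\partial_sH^s=\{U_s,H^s\}.$$
The Hamiltonian flow of $U_s$ preserves $L$, fixes the origin and conjugates $H^0$ to $H^1$. Finally, $\eta_0(L,H^0,t)=H_\varphi$, where $\varphi$ is defined by $\varphi(l,\eta_0(l,h,t),t)=\nu_0(l,h,t)$.

For the last statement, write $H_t-H_t(m)=H_\alpha+N$, where $N$ vanishes at $t=0$ and at $m$. Then (3.2) holds with
$$R=N+\bigl(\alpha(L,h-N)-\alpha(L,h)\bigr)Q .$$
This vanishes at $t=0$. So $\eta_s$ and $\nu_s$ do not move at $t=0$, and $\varphi(l,h,0)=\alpha(l,h)$. ∎

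## 4. The Hopf invariant

### 4.1. Action and period

From now on $k=2$ and $\lambda=(l,\eta,\nu)$. On the fibre $\{L=l,\ G_\nu=\eta\}$ we have
$$P^2=W(Q):=4Q(\eta-\nu Q-\sigma Q^2)-l^2,\qquad\dot Q=P,\qquad\dot P=\tfrac12W'(Q). \tag{4.1}$$
The sets in Theorem B are
$$Z_+=\{(0,0,\nu):\nu\le0\},\qquad Z_-=\{\lambda: W=4(Q-a)^2(Q-b)\text{ with }0\le b\le a\}.$$
Let $Z^\circ_\sigma$ be the dense part where $\nu<0$, respectively $0<b<a$. These are focus-focus values for $\sigma=+1$ and hyperbolic values for $\sigma=-1$.

When the reduced fibre contains a compact oval, let $2\pi I(\lambda)=\oint P\,dQ/2Q$ be the area it encloses. The fibre of $H_\varphi$ over $(l,h)$ is the fibre of $G_\nu$ with $\eta=h$ and $\nu=\varphi(l,h,t)$. Thus the action of $H_\varphi$ is
$$I\bigl(l,h,\varphi(l,h,t)\bigr). \tag{4.2}$$

Fix $\lambda_0\in Z_\sigma^\circ$. Let $Q_*(l,\nu)$ and $\eta_*(l,\nu)$ be the values of $Q$ and $G_\nu$ at the reduced saddle if $\sigma=-1$, and let both be zero if $\sigma=+1$. Put $\xi=\eta-\eta_*$. Near $\lambda_0$, ovals exist for all $\lambda\notin Z_+$ if $\sigma=+1$, and for $\xi<0$ if $\sigma=-1$.

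Since $\partial_\nu\eta_*=Q_*$, in the coordinates $(l,\xi,\nu)$ we have
$$2\pi\,\partial_\xi I=T:=\oint\frac{dQ}P,\qquad 2\pi\,\partial_\nu I=-N,\qquad N:=\oint(Q-Q_*)\frac{dQ}P .$$
Let $r,r'$ be the turning points of the oval and $r''$ the third root of $W$. The substitution $Q=r\cos^2\theta+r'\sin^2\theta$ gives $dQ/P=d\theta/\sqrt{|Q-r''|}$.

The distance from $r''$ to the oval is comparable to $|(l,\xi)|$ if $\sigma=+1$, and to $|\xi|^{1/2}$ if $\sigma=-1$. Moreover $Q_*$ lies between $r''$ and the oval, so dominated convergence applies to $N$. As $\lambda\to\lambda_0$ we therefore have
$$T\asymp\bigl|\ln|(l,\xi)|\bigr|\ \ (\sigma=+1),\qquad T\asymp\bigl|\ln|\xi|\bigr|\ \ (\sigma=-1),\qquad N\to N_0\neq0 . \tag{4.3}$$
In particular, $I$ is strictly monotone in $\nu$ along each curve $Z_\sigma^\circ\cap\{l=\text{const}\}$.

### 4.2. Proof of Theorem B: necessity

The sign $\sigma$ is an invariant, because the Hopf point is isolated in its fibre exactly when $\sigma=+1$.

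Consider an isomorphism of transversal families, with base map $f_t$. Fix $t$ and put
$$\lambda=(l,h,\varphi(l,h,t)),\qquad\lambda'=\bigl(l,f_t(l,h),\varphi'(l,f_t(l,h),t)\bigr).$$
Isomorphisms preserve ovals and their areas, so $I(\lambda)=I(\lambda')$ whenever there is an oval. They also preserve the types of singularities. So if $\lambda\in Z^\circ_\sigma$ at a point $(l_0,h_0)$, then $\lambda'\in Z_\sigma^\circ$ there, and monotonicity gives $\lambda'=\lambda$ at this point.

Take a ray from $(l_0,h_0)$ with parameter $s\geq0$. If $\sigma=+1$, take it non-vertical. If $\sigma=-1$, take it transverse to the hyperbolic curve and pointing into $\xi<0$. Along the ray, $\xi'-\xi$ and $\nu'-\nu$ are smooth functions of $s$. Integrating $dI$ over the segment from $\lambda$ to $\lambda'$ gives
$$(\xi'-\xi)\,\overline T=(\nu'-\nu)\,\overline N .$$
By (4.3), the mean values satisfy $\overline T\asymp|\ln s|$ and $\overline N\to N_0$.

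Two smooth functions can only satisfy such a relation if both are flat at $s=0$. This holds for an open set of directions. Hence $\lambda'-\lambda$, and therefore $\varphi'-\varphi$, has zero Taylor series in $(l,h)$ at $(l_0,h_0)$.

Write $Z(\varphi)$ for the set in Theorem B, and $Z^\circ(\varphi)$ for its part over $Z_\sigma^\circ$. The latter is a manifold on which $t$ is a submersion, so $\varphi'-\varphi$ is flat along it. By transversality it is dense in $Z(\varphi)$. This proves necessity for families.

Now let two single systems $H_\varphi$ and $H_{\varphi'}$ be isomorphic. Use the isomorphism to transport the transversal family $H_{\varphi+t}$ to a family through $H_{\varphi'}$. By Theorem 3.1, the new family has a normal form $\varphi''$ with $\varphi''(l,h,0)=\varphi'(l,h)$. By the case of families, $\varphi+t-\varphi''$ is flat at the origin. So $\varphi$ and $\varphi'$ have the same Taylor series.

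### 4.3. Proof of Theorem B: sufficiency

Put $\delta=\varphi'-\varphi$, $\varphi_s=\varphi+s\delta$, $H^s=H_{\varphi_s}$ and $\lambda_s=(l,h,\varphi_s)$. We first note that all derivatives of $\delta$ are
$$\mathcal O\bigl(\operatorname{dist}(\lambda_s,Z_\sigma)^n\bigr)\quad\text{for every }n, \tag{4.4}$$
uniformly in $s$. For transversal families this holds because the maps $\lambda_s$ are local diffeomorphisms that agree on $Z(\varphi)$. For single systems it holds because $Z_\sigma$ is tangent to the $\nu$-axis at $0$, so that the distance is comparable to $|(l,h)|$.

Take the functions $c(\lambda)$ and $v(Q,\lambda)$ of Lemma A.2. By (4.1),
$$\{Pv,G_\nu\}=Wv'+\tfrac12W'v=Q-c$$
on every fibre over $\lambda\notin Z_\sigma$. Evaluate $c$ and $v$ at $\lambda_s$ and put
$$\delta_s=\frac{\delta}{1-c\,\partial_h\varphi_s},\qquad\gamma_s=c\,\delta_s,\qquad U_s=\delta_s\,Pv .$$
The denominator is close to 1, since $c\to0$ as $\lambda\to0$. The derivatives of $c$ and $v$ grow at most polynomially near $Z_\sigma$. By (4.4), $\gamma_s$ and $U_s$ therefore extend smoothly by zero over $Z_\sigma$. We regard them as functions on phase space by putting $(l,h)=(L,H^s)$.

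Differentiating the equation that defines $H^s$ gives
$$(1-Q\,\partial_h\varphi_s)\,\partial_sH^s=\delta Q,\qquad (1-Q\,\partial_h\varphi_s)\,dH^s\equiv dG_\nu\pmod{dL}.$$
We also have the identity $\delta Q=\gamma_s(1-Q\,\partial_h\varphi_s)+\delta_s(Q-c)$. Together these give
$$\partial_sH^s=\gamma_s(L,H^s,t)+\{U_s,H^s\}.$$
The Hamiltonian flow of $U_s$ and the flow of $\gamma_s\partial_h$ now form an isomorphism from $H^0$ to $H^1$. ∎

## 5. The Taylor series invariant near the bifurcation

### 5.1. Renormalisation

Let $\sigma=\epsilon=+1$. The system $G_{-1}=K-Q+Q^2$ is the champagne bottle. Let $\Sigma_0(l,j)$ be its function (2.1), and write its energy as $\eta=B_0(l,j)$. The expansions computed by Christov [Ch, Theorem 3 and Lemma 2] read, in our normalisation,
$$B_0=j+\mathcal O(2),\qquad\Sigma_0=\tfrac43-\tfrac\pi2l+j\ln16+\tfrac1{16}(3l^2+17j^2)+\mathcal O(3). \tag{5.1}$$
For $\mu>0$ define
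$$B^\mu=\mu^4B_0\Bigl(\frac l{\mu^3},\frac j{\mu^3}\Bigr),\qquad\Sigma^\mu=\mu^3\,\Sigma_0\Bigl(\frac l{\mu^3},\frac j{\mu^3}\Bigr)+3j\ln\mu .$$

**Proposition 5.1.** *If $\varphi(0,0,t)<0$, the Taylor series of the function $\Sigma$ of $H_\varphi$ is determined by*
$$\Sigma=\Sigma^\mu(l,j),\qquad h=B^\mu(l,j),\qquad\mu^2=-\varphi(l,h,t). \tag{5.2}$$
*These equations define a bijection $\mathcal R:\Sigma\mapsto\varphi$, from series in $\mathbb R[[l,j]]$ with positive constant term to series in $\mathbb R[[l,h]]$ with negative constant term. In both directions, each coefficient is a smooth function of finitely many coefficients.*

*Proof.* The scaling $(q,p)\mapsto(\mu q,\mu^2p)$ shows that $I(\mu^3l,\mu^4\eta,\mu^2\nu)=\mu^3I(l,\eta,\nu)$. Hence
$$2\pi I\bigl(l,B^\mu(l,j),-\mu^2\bigr)=\Sigma^\mu(l,j)-\operatorname{Im}(w\ln w-w).$$
We have $B^\mu(0,0)=0$ and $\partial_jB^\mu(0,0)=\mu$. So the last two equations of (5.2) determine $\mu$ and $h$ as smooth functions of $(l,j)$, with $\partial_jh>0$. By (4.2), formula (2.1) holds for $H_\varphi$ with this coordinate $j$ and with $\Sigma=\Sigma^\mu$.

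It remains to compare $j$ with Eliasson's coordinate $j'$. Recall that $\partial_j\operatorname{Im}(w\ln w-w)=\ln|w|$. Subtracting the two versions of (2.1) shows that $j'-j$, multiplied by a mean value of $\ln|w|$, is smooth. The ray argument of §4.2 then shows that $j'-j$ is flat. This proves (5.2).

Conversely, let $\Sigma$ be given. Since $\Sigma^\mu(0,0)=\frac43\mu^3$, the first equation has a unique formal solution $\mu(l,j)$ with $\mu(0)>0$. The second can then be solved for $j$ in terms of $(l,h)$, and the third gives $\varphi$. ∎

### 5.2. Proof of Theorem C

By Theorem A we may assume that the family is $H_\varphi$. At $l=j=0$, equations (5.2) give $2\pi\mathfrak h=\frac43\mu^3$. Hence $\rho^2=-\varphi(0,0,t)$, and by transversality $t$ is a smooth function of $\rho^2$.

Substitute $(l,j,h,\mu)=(\rho^3\hat l,\rho^3\hat\jmath,\rho^4\hat h,\rho\hat\mu)$ in (5.2). The last two equations become
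$$\hat h=B^{\hat\mu}(\hat l,\hat\jmath),\qquad\hat\mu^2=1-\rho^{-2}\bigl(\varphi(\rho^3\hat l,\rho^4\hat h,t)-\varphi(0,0,t)\bigr).$$
The last right-hand side is smooth in $(\hat l,\hat h,\rho)$ and equals 1 at $\rho=0$. By the implicit function theorem, $\hat\mu$ is smooth in $(\hat l,\hat\jmath,\rho)$ and equals 1 at $\rho=0$. The first equation becomes
$$\rho^{-3}\,\Sigma(\rho^3\hat l,\rho^3\hat\jmath)-3\hat\jmath\ln\rho=\Sigma^{\hat\mu}(\hat l,\hat\jmath).$$
This is smooth up to $\rho=0$, where it equals $\Sigma_0$. ∎

Write $S_t=\sum S_{mn}l^mj^n$. Theorem C gives the universal limits
$$\frac{e^{S_{01}}}{\mathfrak h}\to24\pi,\qquad e^{S_{01}}S_{20}\to3,\qquad e^{S_{01}}S_{02}\to17. \tag{5.3}$$
The Hopf invariant appears in the corrections. For instance, differentiating (5.2) gives exactly
$$S_{10}=-\tfrac\pi2-2\rho\,\partial_l\varphi(0,0,t),\qquad S_{01}=\ln(16\rho^3)-2\rho^2\,\partial_h\varphi(0,0,t).$$
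A bifurcation at the upper boundary is treated by replacing $H$ with $-H$.

**Remark 5.2.** By Proposition 5.1, $\mathcal R(\Sigma_t)$ converges to the Hopf invariant of the degenerate system. In the chart $\mathcal R$, focus-focus fibres and supercritical Hopf points together form the closed half-space $\varphi(0,0)\le0$ of $\mathbb R[[l,h]]$, and the Hopf points form its boundary. A metric that measures the coefficients of $\mathcal R(\Sigma)$, instead of those of $\Sigma$, thus extends continuously to the bifurcation.

## 6. The classification of semitoric families

### 6.1. The invariants

A semitoric family is *of Hopf type* if its degenerate times lie in $]0,1[$ and all its degenerate points are transversal Hopf points. These points are supercritical, since there are no hyperbolic orbits. The family is *simple* if each level of $L$ contains at most one fixed point with weights $(1,-1)$. Call these points $m_1,\dots,m_n$ and their levels $l_1<\dots<l_n$.

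For a non-degenerate $t$, take Vũ Ngọc's cartographic map [Vu2] with upward cuts. If $m_i$ is a vertex of the lower boundary, cut upwards from it too, that is, subtract $(l-l_i)_+$ from the second component. The resulting map is $(L,A)$ with $A=I+\beta(l)$, where the graph of $\beta$ is the lower boundary of the image $\Delta$.

The vertices of this graph come from fixed points with other weights. These never degenerate, so their toric models are locally constant in $t$. The Duistermaat–Heckman function is also fixed. Hence $\beta$ and $\Delta$ can be chosen independently of $t$. They are unique up to adding an affine function of $l$ with integer slope.

We define $A=I+\beta$ at the degenerate times too. At those times the function induced by $H_t$ on each reduced surface still has no topological critical points other than isolated extrema. So it has exactly two of them, and its level sets are connected. We obtain a continuous map
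$$\pi=(L,A,t):M\times[0,1]\longrightarrow X:=\Delta\times[0,1]$$
whose fibres are those of the systems. Near a toric fibre, $A$ is a second action, except on the cuts, where $A+(l-l_i)_+$ is one.

The *list of invariants* consists of $\Delta$, the marked points $(l_i,a_i(t))=(L,A)(m_i)$, and the Taylor series $\Sigma_{i,t}$ of (2.1) at the times when $m_i$ is focus-focus. In these series $l$ is measured from $l_i$. Lists are taken modulo the freedom in $\beta$.

Let $\beta_i^-$ and $\beta_i^+$ be the affine functions that describe the lower and upper edges of $\Delta$ just to the right of $l_i$. Near a bifurcation at the lower or upper boundary we put, respectively,
$$\widehat\Sigma_{i,t}=\Sigma_{i,t}-2\pi\beta_i^-\qquad\text{or}\qquad\widehat\Sigma_{i,t}(l,j)=2\pi\beta_i^+-\Sigma_{i,t}(l,-j).$$
This is the series of §5 for the system $(L,\epsilon H_t)$.

**Definition 6.1.** A list is *admissible* if the following conditions hold.

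1. $\Delta$ is a compact convex polygon, and the lines $l=l_i$ meet its interior. Its vertices are Delzant, except at the top of these lines. There the boundary becomes straight or Delzant after the shear that adds $(l-l_i)_+$.
2. Each $a_i$ is continuous. The set $T_i$ of times at which the marked point is interior is a finite union of intervals with disjoint closures. Its boundary points relative to $[0,1]$, the *bifurcation times*, lie in $]0,1[$.
3. Where a marked point touches the boundary, the boundary is straight with integer slope. At the top this is required after the shear.
4. $\Sigma_{i,t}$ is smooth in $t\in T_i$ and has constant term $2\pi a_i(t)$. At each bifurcation time, all coefficients of $\mathcal R(\widehat\Sigma_{i,t})$ extend smoothly, and the constant term has a simple zero.

**Theorem 6.2.** *The list of invariants defines a bijection from isomorphism classes of simple semitoric families of Hopf type to admissible lists. In particular, two such families are isomorphic as soon as their members are isomorphic for every non-degenerate $t$.*

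The list of a family is admissible by [Vu2], Theorem A and Proposition 5.1. We prove the rest by the sheaf-theoretic gluing method of Duistermaat and Zung [Zu].

### 6.2. Local models

Fix an admissible list. Let $\mathcal Z\subset X$ be the closure of the set of interior marked points. It is a disjoint union of arcs, and we call its points on $\partial\Delta\times[0,1]$ the *Hopf values*. A *model* over an open subset of $X$ is a smooth family of systems, with a proper map $\pi$ onto that subset as above, that realises the list there.

**Lemma 6.3.** *Near each point of $X$ a model exists, and any two models are isomorphic by an isomorphism commuting with $\pi$.*

*Proof.* Away from $\mathcal Z$ this is the toric normal form, by conditions 1 and 3.

At a Hopf value, Borel's lemma gives a smooth $\varphi$ whose Taylor series on the focus-focus side is $\mathcal R(\widehat\Sigma_{i,t})$. Then $(L,\epsilon H_\varphi)$ is a model. Indeed, it has the right series by Proposition 5.1, and its area function has the right kink by the Duistermaat–Heckman formula. Any two models have normal forms with the same Taylor series on the focus-focus side, so they are isomorphic by Theorem B. The isomorphism preserves reduced areas and hence commutes with $\pi$.

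At a focus-focus value, existence follows from Borel's lemma and §2.2. For uniqueness we follow [Vu1], keeping track of $t$. The functions $\Sigma$ of two models differ by a function that is flat along $w=0$. Near $w=0$ we have $\partial_jA\ge1$, and the derivatives of $A$ grow at most polynomially in $1/|w|$. So the base map that matches the two actions has the form $j\mapsto j+\gamma(l,j,t)$, with $\gamma$ flat along $w=0$.

This map is the time-one map of a vector field $\gamma_s\partial_j$ with $\gamma_s$ flat. In Eliasson coordinates it lifts to the Hamiltonian flow of $\frac12\gamma_s\ln(|p|/|q|)$. This function is smooth because $|w|=|q||p|$. We obtain an isomorphism near the singular point that preserves $L$ and $A$. The period lattices then agree, so the isomorphism extends along the flows to a neighbourhood of the fibre. ∎

Let $\mathcal C$ be the sheaf of functions on $X$ that are smooth functions of $(L,H,t)$ in a model. By Lemma 6.3 it does not depend on the model. Let $\mathcal K\subset\mathcal C$ consist of the functions whose time-$2\pi$ Hamiltonian flow is the identity. The sheaf $\mathcal A=\mathcal C/\mathcal K$ acts on every model by these flows, and the action commutes with isomorphisms.

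**Lemma 6.4.** *Over an open set without Hopf values, every automorphism of a model commuting with $\pi$ is a section of $\mathcal A$.*

*Proof.* Near a toric fibre the automorphism is equivariant and preserves orbits. By Haefliger & Salem [HS], it is the translation by a smooth $\mathbb T^2$-valued function on the base. Locally this function comes from a 1-form on each slice $t=\text{const}$. The form is closed because the automorphism is symplectic.

Near a focus-focus fibre, choose a smooth family of Lagrangian sections through a regular point of the fibre. The regular part of the fibre is a single orbit. By the implicit function theorem, the flow of a smooth family of 1-forms takes these sections to their images. The forms are closed because the images are Lagrangian. Their flow agrees with the automorphism on the orbits that meet the sections, and these orbits are dense.

In both cases the Poincaré lemma with parameters gives the required function. ∎

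**Lemma 6.5.** $H^1(X,\mathcal A)=H^2(X,\mathcal A)=0$.

*Proof.* The sheaf $\mathcal C$ is fine, so $H^p(X,\mathcal A)=H^{p+1}(X,\mathcal K)$ for $p\ge1$.

Let $\mathcal K_0\subset\mathcal K$ consist of the functions $nl+g(t)$ with $n\in\mathbb Z$ and $g$ smooth. It is the pull-back of $\mathbb Z\oplus C^\infty$ under the projection $X\to[0,1]$, whose fibres are compact and contractible. So it has no cohomology in positive degree.

On $X\setminus\mathcal Z$ the quotient $\mathcal K/\mathcal K_0$ is the constant sheaf $\mathbb Z$, generated by $A$, or by $A+(l-l_i)_+$ on the cuts. On $\mathcal Z$ its stalks vanish, because $\partial_hA$ is unbounded near every point of $\mathcal Z$. Therefore
$$H^p(X,\mathcal K/\mathcal K_0)=H^p(X,\mathcal Z;\mathbb Z).$$
This is zero for $p\ge2$, since $X$ is contractible and $\mathcal Z$ is a disjoint union of arcs. ∎

### 6.3. Proof of Theorem 6.2

*Uniqueness.* Take two families with the same list. Cover $X$ by open sets over which they are isomorphic, with each Hopf value in only one set. By Lemma 6.4, the local isomorphisms differ on overlaps by a 1-cocycle with values in $\mathcal A$. By Lemma 6.5 they can be corrected, after refining the cover, so that they glue.

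The result is a smooth family of symplectomorphisms commuting with $\pi$. Locally it induces a smooth base map with positive $h$-derivative. A partition of unity extends this map off the momentum image.

*Existence.* By Lemma 6.3 and compactness, there is a finite cover of $X$ with a model over each set and an isomorphism over each overlap. Again we place each Hopf value in only one set. The failure of the cocycle condition is a 2-cocycle with values in $\mathcal A$, which can be removed by Lemma 6.5. Gluing gives a compact manifold fibred over $[0,1]$, with fibrewise symplectic forms $\omega_t$ and momentum maps $L_t$.

We next construct $H$. Along a vertical segment of $X$, add constants to the local Hamiltonians so that each exceeds the previous one on their overlap. Interpolating between them with increasing cut-off functions gives a Hamiltonian near the segment with positive vertical derivative. A partition of unity in $(l,t)$ combines these into a global $H$.

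Finally, trivialise the fibration equivariantly. The equivariant class of $(\omega_t,L_t)$ is determined by its restriction to the fixed set, by Kirwan's injectivity theorem. This restriction is read off from $\Delta$ and the $l_i$, so it is constant. The equivariant Moser argument then makes $\omega_t$ and $L_t$ independent of $t$. ∎

**Corollary 6.6.** *A degenerate member of such a family is determined up to isomorphism by $\Delta$, the marked points, the series $\Sigma_i$ of its focus-focus points and the Hopf invariants of its Hopf points.*

*Proof.* Repeat the uniqueness proof with $X=\Delta$, using the first part of Theorem B at the Hopf values. Now $\mathcal Z$ is finite. Lemma 6.5 still holds, because $\partial_hA$ is unbounded near a Hopf value: on $l=0$, scaling gives $I=\text{const}\cdot h^{3/4}(1+o(1))$. ∎

### 6.4. The coupled angular momenta

For $R=R_2/R_1>1$, the coupled angular momenta form a simple semitoric family whose only degenerate point is the transition point at $t=t^\pm$ [LFPe, LFPa]. By [ADH], the reduced fibre through this point is the curve
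$$y^2=\frac{p_2^2}{R^2}\bigl(r_A^2-2Rt(1-t)\,p_2\bigr),\qquad r_A^2=2Rt-t^2-R^2(1-2t)^2,$$
and the eigenvalues have real parts $\pm r_A/2R$.

The function $r_A^2$ has simple zeros at $t^\pm$, which gives transversality. At these times the quadratic part of $H$ is not a multiple of $L$, so the linearisation is not semisimple. The curve is then an ordinary cusp, which means that the coefficient of $Q^2$ is not zero.

The family is thus of Hopf type. By Theorem 6.2, the invariants studied in [ADH] determine it as a smooth family, and the degenerate systems have the Hopf invariants $\lim_{t\to t^\pm}\mathcal R(\widehat\Sigma_t)$. As an independent check, take $R=4$ and let $t\to t^+=\frac45$ in Theorem A of [ADH]. This gives $e^{S_{01}}S_{20}\to3$ and $e^{S_{01}}S_{02}\to17$, in agreement with (5.3).

## Appendix A. Two division lemmas

For a polynomial $W(x)$, put
$$\mathcal Dv=Wv'+\tfrac12W'v=W^{1/2}\,(W^{1/2}v)' .$$
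The proof of the first lemma combines Mather's Fourier approach to the division theorem [Ma] with the classical identity that exchanges argument and parameter in Abelian integrals.

**Lemma A.1.** *Let $W=x^n+a_1x^{n-1}+\dots+a_n$ with $n\ge2$. For every smooth germ $f(x,\mu)$ at the origin there is a smooth germ $v(x,a,\mu)$ such that $f-\mathcal Dv$ is a polynomial in $x$ of degree at most $n-2$.*

*Proof.* Take $f$ compactly supported and write
$$f=\int g(\xi,\mu)f_\xi(x)\,d\xi,\qquad f_\xi=e^{-x^2+i\xi x},$$
where $g$ and its $\mu$-derivatives decrease rapidly in $\xi$. It suffices to solve the problem for $f_\xi$, measurably in $\xi$, with all $(x,a)$-derivatives of the solution growing at most polynomially in $\xi$. At the end we take real parts.

Let $N$ be the power of 2 with $N\le1+|\xi|<2N$, and fix a small $a^0$. There are only $n$ roots, so we can choose $y\in[1/N,2/N]$ such that the lines $\operatorname{Im}z=\pm y$ have distance at least $c/N$ from all of them. With a smaller $c$, this persists for complex $a$ with $|a-a^0|<c'N^{-n}$.

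For $z$ on one of these lines, integrate horizontally, using one branch of the square root:
$$k(x,z)=W(z)^{-1/2}\int_z^{z+\infty}\frac{d\zeta}{W(\zeta)^{1/2}\,(\zeta-x)} .$$
Comparing polar parts at $x=\zeta$ shows that $(\mathcal D_x+\mathcal D_\zeta)(\zeta-x)^{-1}$ is a polynomial in $x$ of degree at most $n-2$. Hence
$$\partial_x^{n-1}\mathcal D_xk=-W(z)^{-1/2}\Bigl[W(\zeta)^{1/2}\,\partial_x^{n-1}\frac1{\zeta-x}\Bigr]_z^{z+\infty}=\partial_x^{n-1}\frac1{z-x}.$$
By Cauchy's formula, a solution for $f_\xi$ is
$$v_\xi=\frac1{2\pi i}\Bigl(\int_{\mathbb R-iy}-\int_{\mathbb R+iy}\Bigr)f_\xi(z)\,k(x,z)\,dz .$$

On the two lines, $|f_\xi(z)|\le Ce^{-(\operatorname{Re}z)^2}$ and $|W(z)|\ge cN^{-n}(1+|z|)^n$. So $v_\xi$ is holomorphic and $\mathcal O(N^{n+1})$ for $|x|<1$, $|\operatorname{Im}x|<y/2$ and $a$ in the above ball. Cauchy's estimates bound its derivatives by powers of $N$. A partition of unity in $a$ at scale $N^{-n}$ joins these solutions. It preserves both the equation and the polynomial bounds. ∎

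**Lemma A.2.** *Let $W$ be the cubic in (4.1). There are smooth functions $c(\lambda)$ and $v(x,\lambda)$, defined for small $\lambda\notin Z_\sigma$ and $x\in[0,1]$, such that*
$$\mathcal Dv=x-c\qquad\text{wherever }W\ge0 .$$
*Each of their derivatives is bounded by a power of $1/\operatorname{dist}(\lambda,Z_\sigma)$, and $c\to0$ as $\lambda\to0$.*

*Proof.* Call $x$ *physical* if $x\ge0$ and $W(x)\ge0$. Fix $\lambda_0$ at distance $d>0$ from $Z_\sigma$, and put $\tau=c_0d^6$ with $c_0$ small. Let $r_1,r_2,r_3$ be the roots, with real parts $x_1\le x_2\le x_3$. We claim that one of the following holds.

- **(a)** Two roots satisfy $|\operatorname{Im}r_i|\ge4\tau$.
- **(b)** Some interval $]x_i,x_{i+1}[$ contains an interval $J$ of length $8\tau$ without physical points.
- **(c)** $\sigma=+1$ and $x_3\le-4\tau$.

Suppose that all three fail, so that $r_i=x_i+\mathcal O(\tau)$. We use the relation $r_1r_2r_3=-\sigma l^2/4$.

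If $\sigma=+1$, then $W<0$ on $]x_1,x_2[$, so $x_2-x_1\le8\tau$. The failure of (b) on $]x_2,x_3[$ and of (c) gives $x_1\ge-20\tau$. Since the product of the roots is not positive, they lie within $\mathcal O(\tau^{1/3})$ of $(0,0,a)$ for some $a\ge0$.

If $\sigma=-1$, then $W<0$ on $]x_2,x_3[$, so $x_3-x_2\le8\tau$. Moreover $x_2-x_1\le8\tau$ or $x_1\ge-8\tau$. Since the product of the roots is not negative, they lie within $\mathcal O(\tau^{1/3})$ of $(b,a,a)$ for some $0\le b\le a$.

In both cases $d=\mathcal O(\tau^{1/6})$, which is false for small $c_0$. This proves the claim.

Now let $\lambda$ range over a complex ball around $\lambda_0$ of radius $c_1\tau^3$, so that the roots move by less than $\tau$. We construct solutions that are holomorphic in $(x,\lambda)$ and bounded by powers of $1/\tau$.

*One root.* On a convex domain that contains a single root $r$, write $W=(x-r)\,e(x)$. For any $c$, a solution is
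$$v(x)=e(x)^{-1/2}\int_0^1(\zeta-c)\,e(\zeta)^{-1/2}s^{-1/2}\,ds,\qquad\zeta=r+s(x-r).$$
This settles case (a), with $c=0$, on the strip $|\operatorname{Im}x|<2\tau$. In case (c) there are no physical points, and we take $c=v=0$.

*Two roots.* In case (b), let $x_0$ be the midpoint of $J$. The line $\operatorname{Re}x=x_0$ cuts the disc $|x|<2$ into two convex parts. One contains a single root $r$. The other, $\Omega$, contains two roots.

Write $W=e\,q$, with $q$ the monic quadratic factor belonging to $\Omega$, and put $g=(x-c)e^{-1/2}$. Choose $c$ so that $\oint_{\partial\Omega}g\,q^{-1/2}dx=0$. Shrinking the contour to the segment between the two roots shows that $c$ is an average of the points $\zeta$ of this segment, with weights $(\pm(\zeta-r))^{-1/2}d\theta$. These weights have argument in $]-\frac\pi4,\frac\pi4[$. So $c$ is well defined and $|c|\le\sqrt2\max|r_i|$.

The function $V=q^{-1/2}\int g\,q^{-1/2}dx$ is single-valued near $\partial\Omega$ and solves $qV'+\frac12q'V=g$. By Cauchy's integral, write $V=V_++V_-$, with $V_+$ holomorphic inside $\Omega$, and $V_-$ holomorphic outside and zero at infinity. Then $qV_-'+\frac12q'V_-$ is entire and $\mathcal O(1/x)$, so it vanishes. Thus $v=e^{-1/2}V_+$ solves $\mathcal Dv=x-c$ in $\Omega$.

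On the other part of the disc we use the one-root formula with the same $c$. We cut $v$ off within distance $2\tau$ of $x_0$, where there are no physical points.

In every case, Cauchy's estimates bound the derivatives for real $(x,\lambda)$ by powers of $1/d$. Take real parts and join the solutions by a Whitney partition of unity in $\lambda$, subordinate to these balls of radius comparable to $d^{18}$. This preserves the equation, the polynomial bounds and the bound on $c$. ∎
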